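# The sharp contamination constant in robust regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that regression depth estimates a regression matrix under Huber's $\epsilon$-contamination with error $O(\epsilon+\sqrt{V/n})$, where $V$ is the dimension of the model. We determine the contamination term sharply. With unknown design covariance and noise level, the optimal coefficient of $\epsilon$ is $\pi/2$ in every dimension. The best previous coefficient was $\pi$. With known covariance and noise level, the minimax error tends to exactly $\tan\frac{\pi\epsilon}{2(1-\epsilon)}$ as $V/n\to0$, for every $\epsilon<1/2$. The bounds are nonasymptotic and cover multivariate, sparse, group-sparse, reduced-rank and trace regression.

## 1. The problem and the results

Let $\theta=(B,\Sigma,\sigma)$, where $B\in\mathcal B\subseteq\mathbb R^{p\times m}$, $\Sigma$ is positive definite and $\sigma>0$. Under $P_\theta$,
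$$X\sim N(0,\Sigma),\qquad Y\mid X\sim N(B^TX,\sigma^2I_m).$$
We observe $n$ independent samples from $P=(1-\epsilon)P_\theta+\epsilon Q$, where $Q$ is arbitrary. The loss is the normalized prediction error
$$\|\hat B-B\|_\theta=\|\Sigma^{1/2}(\hat B-B)\|_F/\sigma .$$
As in Gao [1], $\mathcal B$ is any of the following classes.

| Class $\mathcal B$ | $V$ |
|---|---|
| All $p\times m$ matrices | $pm$ |
| At most $s$ nonzero rows (sparse regression if $m=1$) | $ms+s\log(\mathrm ep/s)$ |
| Rank at most $r$ | $r(p+m)$ |
| Vectorized $p_1\times p_2$ matrices of rank at most $r$, with $m=1$ | $r(p_1+p_2)$ |

Constants $c,C$, with or without subscripts, and constants in $O(\cdot)$ are absolute. For $0<\delta<1$, put
$$\eta=C_0\sqrt{\frac{V+\log(1/\delta)}n},\qquad R(\epsilon)=\tan\Big(\frac\pi2\cdot\frac{\epsilon}{1-\epsilon}\Big),$$
with $C_0\ge1$ fixed in Section 2. As $\epsilon\to0$, $R(\epsilon)=\frac\pi2\epsilon+O(\epsilon^2)$.

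### Previous results

Gao [1, Theorems 3.2, 3.5, 4.1–4.3] proved the rate-optimal bound $\|\hat B-B\|_\theta\le C(\epsilon+\eta)$ for small $\epsilon+\eta$, with an unspecified $C$. Later work, such as [2, 3], studies efficient computation and does not determine the constant.

Determining the constant is the classical minimax bias problem. The two-point argument of Huber [4] and He and Simpson [5] gives the following bound.

**Lower bound (known).** *For every $n$, every $\epsilon<1/2$ and every estimator, even one given $\Sigma,\sigma,\epsilon$, there are $B\in\mathcal B$ and $Q$ for which the loss is at least $R(\epsilon)$ with probability at least $1/2$.*

For $p=m=1$, the median of $Y/X$ attains $R(\epsilon)$ asymptotically (see [6]). In general dimension, the best bounds I know of are twice as large. The projection estimates of Maronna and Yohai [7] have maximum bias about $2R(\epsilon)$, and Zuo [8, Proposition 3.2] gives the bound $2R(\epsilon)$ for a variant. Both results concern $m=1$, fixed $p$ and $n\to\infty$. Adrover and Ruiz [9] give a recent account of this literature.

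When $\Sigma,\sigma,\epsilon$ are known, applying Jung's theorem to the set of compatible parameters gives $\sqrt2R(\epsilon)$. Such a factor can be unavoidable: Gupta, Hopkins and Price [10] show that it is needed in robust mean estimation under bounded covariance. We show that Gaussian regression loses no factor.

### New results

**Theorem 1 (unknown $\Sigma$ and $\sigma$).** *Suppose $\epsilon+\eta\le c$.*

*(a) If $m\ge2$, there is an estimator depending only on the data and $\mathcal B$ such that, for all $\theta$ and $Q$, with probability at least $1-\delta$,*
$$\|\hat B-B\|_\theta\le\frac\pi2\,\epsilon+C(\epsilon^{3/2}+\eta).\tag{1}$$

*(b) If $m=1$, (1) holds for an estimator that is also given $\epsilon$ and $\delta$.*

*(c) If $m=1$ and $\epsilon,\delta$ are not given, (1) holds with $\pi/\sqrt2$ in place of $\pi/2$.*

**Theorem 2 (every $\epsilon<1/2$).** *Suppose $2\epsilon+3\eta<1$. There is an estimator, given $\Sigma,\sigma,\epsilon,\delta$, such that for all $B\in\mathcal B$ and $Q$, with probability at least $1-\delta$,*
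$$\|\hat B-B\|_\theta\le\tan\Big(\frac\pi2\cdot\frac{\epsilon+3\eta}{1-\epsilon}\Big).\tag{2}$$

Fix $\delta<1/2$ and consider the minimax $(1-\delta)$-quantile of the loss. Together with the lower bound, the theorems show:

- With $\Sigma,\sigma$ unknown, it equals $(1+o(1))\pi\epsilon/2$ whenever $\sqrt{V/n}\ll\epsilon\to0$.
- With $\Sigma,\sigma$ known, it tends to $R(\epsilon)$ for each fixed $\epsilon<1/2$ whenever $V/n\to0$.

Theorem 1(a) sharpens Gao's multivariate theorems under the same assumptions and with the same information.

I do not prove the sharp constant in setting (c), or the exact value at fixed $\epsilon$ when $\Sigma,\sigma$ are unknown. The estimators need not lie in $\mathcal B$. As in [1], no computational efficiency is claimed.

**Method.** We take a centre of the set of parameters compatible with the data, in the spirit of minimum distance estimation [11]. Tests between two parameters control only the diameter of this set. We control its radius sharply by testing three, four or six parameters at once. The motivation is Linhart's theorem that segments minimize mean width among convex sets of given circumradius [12].

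## 2. Preliminaries

We write $\phi,\Phi$ for the standard normal density and distribution function, and $P_n$ for the empirical measure. Apart from the event (5) below, the upper bound arguments are deterministic. We follow the usual convention of suppressing measurability questions for suprema and selections.

### Two probability facts

Let $W$ be a centred Gaussian vector with $E|W|^2=s^2$. Then $|W|^2$ is a convex combination of variables distributed as $s^2Z^2$, with $Z\sim N(0,1)$. Hence $Eg(|W|^2)\ge Eg(s^2Z^2)$ for concave $g$. In particular,
$$E|W|\ge\sqrt{2/\pi}\,s,\qquad E|W|^4\le3s^4,\qquad E\Phi(|W|)\ge\tfrac12+\tfrac1\pi\arctan s.\tag{3}$$
Equality holds when the covariance of $W$ has rank one.

Suppose real variables $U,U'$ have second moments at most $s^2$, and their distribution functions differ by at most $\tau$. Chebyshev's inequality gives
$$|EU-EU'|\le2\int_0^\infty\min(\tau,s^2/t^2)\,dt=4s\sqrt\tau.\tag{4}$$

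*Proof of the lower bound.* Take $B$ with a single nonzero entry and $\|B\|_\theta=R(\epsilon)$. By the equality case of (3), the densities corresponding to $\pm B$ satisfy
$$\int\max(p_B,p_{-B})=2E\Phi(|B^TX|/\sigma)=\frac1{1-\epsilon}.$$
So $(1-\epsilon)\max(p_B,p_{-B})$ is an $\epsilon$-contamination of both. Every estimate is at distance at least $R(\epsilon)$ from one of $\pm B$. ∎

### The test class

Fix a large absolute constant $K_0$. Consider the ten vectors
$$y,\quad B_0^Tx,\dots,B_6^Tx,\quad w,\quad w',$$
where $B_i\in\mathcal B$ and $w,w'\in\mathbb R^m$ are arbitrary. Let $\mathcal A$ consist of the sets of $(x,y)$ defined by a Boolean combination of at most $K_0$ real polynomial inequalities, of degree at most $K_0$, in the inner products of these vectors.

Each set used below has such a description, of size independent of $p$ and $m$. We choose $K_0$ to accommodate all of them. Let $\mathcal F$ be the class of probability mixtures of indicators of sets in $\mathcal A$.

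The VC dimension of $\mathcal A$ is $O(V)$. To see this, note that $m\le V$, and that $\mathcal B$ is a union of at most $\exp(V)$ images of polynomial maps of degree at most two in at most $V$ variables. Thus $\mathcal A$ is a union of at most $C\exp(7V)$ families, each with $N=\lceil CV\rceil$ real parameters.

Warren's bound [13] says that $M\ge N$ polynomials of degree at most $d$ in $N$ variables have at most $(8\mathrm edM/N)^N$ sign vectors. So $\mathcal A$ cuts at most $C\exp(7V)(Ck/N)^N$ subsets from $k\ge N$ points. This is less than $2^k$ once $k\ge C'V$.

A class of VC dimension $v$ has expected uniform deviation at most $C\sqrt{v/n}$. Combined with the bounded differences inequality (see [1, Lemmas 6.1–6.2]), this shows that, for a suitable $C_0$,
$$\sup_{f\in\mathcal F}|P_nf-Pf|\le\eta\tag{5}$$
with probability at least $1-\delta$.

### Intersections of balls

Call a finite set of unit vectors *balanced* if its convex hull contains $0$. For every vector $v$, a balanced set contains some $u$ with $\langle u,v\rangle\le0$. Tuples may contain repetitions throughout the paper.

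Suppose closed Euclidean balls with centres $z_j$ and radii $\rho_j$ have no common point. By compactness, some finite subfamily has none. Let $o$ minimize $\max_j(|o-z_j|-\rho_j)$ over this subfamily, and let $t>0$ be the minimum. By first-order optimality, the indices attaining the maximum satisfy
$$z_j=o+(\rho_j+t)u_j,\qquad\{u_j\}\text{ balanced}.\tag{6}$$

A balanced set has squared diameter $\Delta\in[2,4]$. Choose a diametral pair $u_1,u_2$, and then $u_3$ with $\langle u_3,u_1+u_2\rangle\le0$. After possibly swapping $u_1$ and $u_2$,
$$|u_1-u_2|^2=\Delta\ \ge\ a:=|u_1-u_3|^2\ \ge\ b:=|u_2-u_3|^2,\qquad a+b\ge4.\tag{7}$$

For $1\le i<j\le6$, put $c_{ij}=1/12$ for the pairs $12,34,56$, and $c_{ij}=1/24$ for the other twelve pairs.

**Lemma 3.** *Consider a family of closed balls in a finite-dimensional Euclidean space.*

*(i) If every six-tuple satisfies $\sum_{i<j}c_{ij}|z_i-z_j|\le\frac16\sum_i\rho_i$, the balls have a common point.*

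*(ii) If every pair satisfies $|z_1-z_2|\le\rho_1+\rho_2$, the balls have a common point after their radii are multiplied by $\sqrt2$.*

Part (ii) is a classical extension of Jung's theorem.

*Proof.* Suppose the conclusion fails. By (6), there are centres $z_j=o+r_ju_j$ and a probability vector $\lambda$ with $\sum\lambda_ju_j=0$. Here $r_j>\rho_j$ in (i), and $r_j>\sqrt2\rho_j$ in (ii).

Let $I,J$ be independent with law $\lambda$, and put $d=|u_I-u_J|$. Then $E[d^2\mid I]=2$. Also $\langle z_I-z_J,u_I-u_J\rangle=(r_I+r_J)d^2/2$, so
$$|z_I-z_J|\ge(r_I+r_J)d/2.$$
Tilting the law of $(I,J)$ by the density $d^2/2$ leaves both marginals equal to $\lambda$.

For (i), draw the pairs $12,34,56$ independently from the tilted law. The expected left side of the hypothesis is
$$E\Big[\Big(\frac{d^2}8+\frac12\Big)|z_I-z_J|\Big]\ge E\Big[r_I\Big(\frac{d^3}8+\frac d2\Big)\Big]\ge E\Big[r_I\frac{d^2}2\Big]=Er_I.$$
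The expected right side is $E\rho_I<Er_I$, a contradiction.

For (ii), one tilted pair and Jensen's inequality give $2E\rho_I\ge E[r_Id^3/2]\ge\sqrt2\,Er_I$, again a contradiction. ∎

## 3. Proof of Theorem 2

**Lemma 4.** *Let $\phi_m$ be the standard Gaussian density on $\mathbb R^m$. For any $z_1,z_2,z_3\in\mathbb R^m$,*
$$\int\max_i\phi_m(y-z_i)\,dy\ge1+\sum_{i<j}\Big(\Phi\big(|z_i-z_j|/2\big)-\frac12\Big).$$

*Proof.* Neither side depends on the ambient dimension. By continuity, assume the points form a nondegenerate triangle in $\mathbb R^2$, with circumradius $r$ and angles $\alpha_1,\alpha_2,\alpha_3$.

Replace $z_i$ by $tz_i$, and let $D(t)$ be the left side minus the right side. Then $D(0)=0$. By the divergence theorem on the Voronoi cells of the points $tz_i$, the derivative of the left side is
$$\sum_{i<j}|z_i-z_j|\int_{\Gamma_{ij}}\phi_2(y-tz_i)\,ds(y),$$
where $\Gamma_{ij}$ is the common edge of cells $i$ and $j$.

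This edge is a ray from the circumcentre along the perpendicular bisector. If $k$ is the third index, the line integral equals $\phi(tr\sin\alpha_k)\Phi(tr\cos\alpha_k)$. Therefore
$$D'(t)=\sum_k2r\sin\alpha_k\,\phi(tr\sin\alpha_k)\big(\Phi(tr\cos\alpha_k)-\tfrac12\big)=tr^2\phi(tr)\sum_k\sin(2\alpha_k)\,\psi(tr\cos\alpha_k),$$
where
$$\psi(s)=\frac1{\sqrt{2\pi}}\int_0^1\exp\big(s^2(1-u^2)/2\big)\,du$$
is positive and increasing in $|s|$.

If no angle is obtuse, every term is nonnegative. If $\alpha_3$ is obtuse, then $|\cos\alpha_3|\le\min(\cos\alpha_1,\cos\alpha_2)$, so the last sum is at least
$$\psi(tr\cos\alpha_3)\sum_k\sin2\alpha_k=4\psi(tr\cos\alpha_3)\prod_k\sin\alpha_k\ge0.$$
Hence $D(1)\ge0$. ∎

Let $\rho$ be the right side of (2). Write $P_B$ for $P_\theta$, and define
$$\mathcal K=\{B\in\mathcal B:P_n(A)\ge(1-\epsilon)P_B(A)-\eta\text{ for all }A\in\mathcal A\}.$$
On the event (5), $\mathcal K$ contains the true $B$. It suffices to show that the $\|\cdot\|_\theta$-balls of radius $\rho$ centred in $\mathcal K$ have a common point, which we take as $\hat B$.

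Suppose they do not. By (6) and (7), $\mathcal K$ contains $B_i=o+Ru_i$ for $i=1,2,3$, with $R>\rho$. The triangle in (7) has perimeter
$$\sqrt\Delta+\sqrt a+\sqrt b\ge2\sqrt\Delta+\sqrt{4-\Delta}\ge4.$$
Both inequalities follow from concavity. For the second, check $\Delta=2$ and $\Delta=4$.

Partition the sample space into $A_1,A_2,A_3\in\mathcal A$ according to the first index minimizing $|y-B_i^Tx|$. Apply Lemma 4 conditionally on $X$, then (3), and then the concavity of $\arctan$:
$$\sum_iP_{B_i}(A_i)\ge1+\frac1\pi\sum_{i<j}\arctan\frac{R|u_i-u_j|}2\ge1+\frac2\pi\arctan R.$$
It follows that
$$1=\sum_iP_n(A_i)\ge(1-\epsilon)\Big(1+\frac2\pi\arctan R\Big)-3\eta.$$
This says $R\le\rho$, a contradiction. ∎

## 4. The estimator for unknown $\Sigma$ and $\sigma$

For each candidate $\theta$, measure the contamination needed to explain the data by
$$e_\theta=\frac1n+\sup\Big\{1-\frac{P_nf}{P_\theta f}:f\in\mathcal F,\ P_\theta f\ge\frac1{10}\Big\}.$$
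Then $e_\theta\ge1/n$, and
$$P_nf\ge(1-e_\theta)P_\theta f\qquad\text{whenever }f\in\mathcal F\text{ and }P_\theta f\ge1/10.\tag{8}$$
On the event (5), the true parameter has $e_\theta\le\epsilon+11\eta$.

Call $\theta$ *admissible* if $e_\theta\le c_0$, for a sufficiently small constant $c_0$. If no parameter is admissible, output $0$. Otherwise choose a reference parameter $\theta_0=(B_0,\Sigma_0,\sigma_0)$ with $e_{\theta_0}\le2\inf_\theta e_\theta$.

Subscripts $0$ and $i$ on $P,E,e$ and $\|\cdot\|$ will refer to $\theta_0$ and $\theta_i$. The data are fixed from now on, and expectations are over fresh variables.

Applying (8) to $(1+1_A)/2$ and $(1+1_{A^c})/2$ gives $|P_\theta(A)-P_n(A)|\le2e_\theta$. Hence
$$\sup_{A\in\mathcal A}|P_\theta(A)-P_0(A)|\le6e_\theta.\tag{9}$$

**Lemma 5.** *For admissible $\theta=(B,\Sigma,\sigma)$ and all $B',B''\in\mathcal B$,*
$$\|B-B_0\|_\theta\le Ce_\theta,\qquad\frac\sigma{\sigma_0}=1+O(\sqrt{e_\theta}),\qquad\|B'-B''\|_\theta=(1+O(\sqrt{e_\theta}))\|B'-B''\|_0.$$

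*Proof.* Put $D=B-B_0$. If $D\ne0$, the set $\{\langle D^Tx,y-B_0^Tx\rangle>0\}$ has probability $1/2$ under $P_0$, and probability $E_\theta\Phi(|D^TX|/\sigma)$ under $P_\theta$. By (3) and (9), $\arctan\|D\|_\theta\le6\pi e_\theta$. This gives the first claim.

Now let $W$ be either $Y-B_0^TX$ or $(B'-B'')^TX$. It is centred Gaussian under both laws. By (3), (4) and (9),
$$\big|E_\theta|W|^2-E_0|W|^2\big|\le C\sqrt{e_\theta}\,\max(E_\theta|W|^2,E_0|W|^2).$$
For the first choice of $W$, the two expectations are $\sigma^2(m+\|D\|_\theta^2)$ and $m\sigma_0^2$, which gives the second claim. The second choice then gives the third. ∎

The next lemma converts a centre in the reference norm into a centre in all the admissible norms at once. It uses a penalized projection, a device familiar from aggregation of estimators.

**Lemma 6.** *For every $Z\in\mathbb R^{p\times m}$ there is $\hat B$ such that, for all admissible $\theta$,*
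$$\|\hat B-B\|_\theta^2\le\|Z-B\|_0^2+Ce_\theta^{5/2}.$$

*Proof.* Let $\mathcal C$ be the closed convex hull of the points $(B,e_\theta^{5/2})$ with $\theta$ admissible. It is compact by Lemma 5. For a convex combination $M=\sum\lambda_jB_j$, the identity
$$\|M-B\|^2=\sum_j\lambda_j\|B_j-B\|^2-\frac12\sum_{j,k}\lambda_j\lambda_k\|B_j-B_k\|^2$$
holds in both norms. By Lemma 5, its two values differ by at most $C\sqrt{e_\theta}\,(e_\theta^2+\sum\lambda_je_j^2)$. Since $\sqrt{e_\theta}\,e_j^2\le e_\theta^{5/2}+e_j^{5/2}$, every $(M,t)\in\mathcal C$ satisfies
$$\|M-B\|_\theta^2\le\|M-B\|_0^2+C_1(t+e_\theta^{5/2}).$$

Let $(\hat B,\hat t)$ minimize $\|M-Z\|_0^2+C_1t$ on $\mathcal C$. First-order optimality in the direction of $(B,e_\theta^{5/2})$ gives
$$\|\hat B-B\|_0^2+C_1\hat t\le\|Z-B\|_0^2+C_1e_\theta^{5/2}.$$
Combining the last two displays proves the lemma. ∎

Put $\rho(t)=\frac\pi2t+C_2t^{3/2}$, with $C_2$ sufficiently large.

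**Proposition 7.** *Each of the following families of $\|\cdot\|_0$-balls has a common point. The ball for $\theta=(B,\Sigma,\sigma)$ is centred at $B$.*

*(a) For $m\ge2$: radius $\rho(e_\theta)$, over all admissible $\theta$.*

*(b) For $m=1$ and any $\bar e\le c_0$: radius $\rho(\bar e)$, over all $\theta$ with $e_\theta\le\bar e$.*

*(c) For $m=1$: radius $\sqrt2\rho(e_\theta)$, over all admissible $\theta$.*

*Proof of Theorem 1.* Put $\bar e=\epsilon+11\eta$, and take $c=c_0/11$. Let $Z$ be a common point from the corresponding part of Proposition 7, and let $\hat B$ be given by Lemma 6. Only in part (b) does this construction use $\bar e$.

On the event (5), the true parameter has $e_\theta\le\bar e$. In parts (a) and (b),
$$\|\hat B-B\|_\theta^2\le\rho(\bar e)^2+C\bar e^{5/2}\le\Big(\frac\pi2\bar e+C'\bar e^{3/2}\Big)^2,$$
which gives (1). Part (c) is the same with $\sqrt2\rho$ in place of $\rho$. ∎

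It remains to prove Proposition 7. Changes in $\Sigma$ and $\sigma$ can affect probabilities to the same order as changes in $B$. We therefore need tests that ignore the former to first order and still give the sharp constant for the latter.

## 5. Several responses: proof of Proposition 7(a)

**Lemma 8.** *For $z_1,\dots,z_6\in\mathbb R^2$, there is a labelling $\ell:S^1\to\{1,\dots,6\}$ in which every label occupies length $\pi/3$ and*
$$\int_{S^1}\langle z_{\ell(\omega)},\omega\rangle\,d\omega\ge4\sum_{i<j}c_{ij}|z_i-z_j|.\tag{10}$$
*It can be chosen to be a semialgebraic function of $(z_1,\dots,z_6,\omega)$.*

*Proof.* First suppose the points are distinct. We use the standard construction from semidiscrete optimal transport. Minimize
$$\beta\longmapsto\frac1{2\pi}\int_{S^1}\max_i(\langle z_i,\omega\rangle+\beta_i)\,d\omega$$
subject to $\sum\beta_i=0$. On this hyperplane the function is coercive. It is differentiable because ties have measure zero. At a minimizer, each polygonal cell
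$$\Omega_i=\{v\in\mathbb R^2:i\text{ maximizes }\langle z_i,v\rangle+\beta_i\}$$
therefore meets $S^1$ in length $\pi/3$. Label the circle by these cells. This uses at most 30 arcs.

Let $L_{ij}$ be the length of $\Omega_i\cap\Omega_j$ inside the unit disc. The outward normal of $\Omega_i$ on this edge is $(z_j-z_i)/|z_j-z_i|$. The divergence theorem for the constant field $z_i$ on each cell shows that the left side of (10) equals $\sum_{i<j}L_{ij}|z_i-z_j|$.

For a set $S$ of labels, write $L(S)$ and $c(S)$ for the sums of $L_{ij}$ and $c_{ij}$ over the pairs separated by $S$. We claim that $L(S)\ge4c(S)$. By taking complements, we may assume $k=|S|\in\{1,2,3\}$.

The edges counted by $L(S)$ form a finite graph in the disc. Its vertices of odd degree are exactly the points of $S^1$ where membership in $\ell^{-1}(S)$ changes. The graph contains edge-disjoint paths pairing these vertices. Path $l$ has length at least $2\sin(\vartheta_l/2)$, where $\vartheta_l\le\pi$ is the length of the shorter arc between its endpoints.

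Up to endpoints, the symmetric difference of these arcs is $\ell^{-1}(S)$ or its complement. Hence $\sum_l\vartheta_l\ge k\pi/3$. The function $\vartheta\mapsto2\sin(\min(\vartheta,\pi)/2)$ is nondecreasing and subadditive, so
$$L(S)\ge2\sin(k\pi/6).$$
For $k=1,2,3$, this bound is $1,\sqrt3,2$. On the other hand, $4c(S)\le(k(6-k)+k)/6$, which is $1,5/3,2$. This proves the claim.

By Crofton's formula, $|z_i-z_j|$ is proportional to the measure of the lines separating $z_i$ from $z_j$. Integrating the claim over all lines proves (10). Coincident points are handled by passing to a limit, allowing arcs of length zero.

Finally, describe a labelling by 30 endpoints and 30 labels. Inequality (10) is semialgebraic in the endpoints and the $z_i$. The length constraints are semialgebraic as well. Represent each arc by the complex ratio of its endpoints. For each label, require all its ratios and their partial products to have argument in $[0,\pi/3]$, and the full product to have argument $\pi/3$. A semialgebraic family of nonempty sets has a semialgebraic selection [14], which completes the proof. ∎

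**Lifting to $\mathbb R^m$.** Let $z=(z_1,\dots,z_6)\in(\mathbb R^m)^6$, $r,w\in\mathbb R^m$ and $T\in SO(2)$. Let $F$ be the $m\times2$ Gram–Schmidt frame of $(r,w)$. Put $U=FT^{-1}$ and $\omega=T\binom10$, so that $r=|r|U\omega$. Define
$$\Lambda(z,r,w,T)=\ell(U^Tz_1,\dots,U^Tz_6,\omega),$$
and set $\Lambda=1$ if $r,w$ are linearly dependent. The label $\Lambda$ is unchanged when $r$ is multiplied by a positive number.

Take $r=\xi$ and $w$ standard Gaussian and $T$ uniform, all independent. Then $F$ is a uniform frame, so $|\xi|$, $U$ and $\omega$ are independent, with $\omega$ uniform. Condition on $U$, and use Lemma 8 together with $E_\omega|\langle v,\omega\rangle|=\frac2\pi|v|$. This gives $\Pr(\Lambda=i)=1/6$ for every $z$, and
$$E\langle z_\Lambda,\xi\rangle\ge\sum_{i<j}c_{ij}E|\langle z_i-z_j,\xi\rangle|=\sqrt{\frac2\pi}\sum_{i<j}c_{ij}|z_i-z_j|.\tag{11}$$

**Applying the test.** Let $\theta_1,\dots,\theta_6$ be admissible. Define
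$$z_i(x)=(B_i-B_0)^Tx/\sigma_0,\qquad f_i(x,y)=\Pr_{w,T}\{\Lambda(z(x),y-B_0^Tx,w,T)=i\}.$$
Then $\sum f_i=1$. The label is a fixed semialgebraic function of $T$ and the inner products of its vector arguments. By quantifier elimination [14], $f_i\in\mathcal F$.

For $0\le g\le1$, differentiating the Gaussian density twice in the direction $v$ gives the dimension-free expansion
$$Eg(\xi+v)=Eg(\xi)+E[g(\xi)\langle v,\xi\rangle]+O(|v|^2).$$
Under $P_i$ we have $(Y-B_0^TX)/\sigma_i=\xi+(\sigma_0/\sigma_i)z_i(X)$, with $\xi$ standard Gaussian and independent of $X$. Conditioning on $X$ and using Lemma 5,
$$P_if_i=\frac16+\frac{\sigma_0}{\sigma_i}E_iG_i+O(e_i^2),\qquad G_i=\langle z_i(X),\xi\rangle\,1\{\Lambda(z(X),\xi,w,T)=i\}.$$

By Lemma 5, $G_i$ has second moment $O(e_i^2)$ under both design laws $N(0,\Sigma_i)$ and $N(0,\Sigma_0)$. For fixed $(\xi,w,T)$, its level sets belong to $\mathcal A$, with $w'=\xi$. So its two distribution functions differ by at most $6e_i$, by (9). Now (4) and Lemma 5 yield
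$$P_if_i=\tfrac16+E_0G_i+O(e_i^{3/2}),\qquad E_0G_i=O(e_i).$$
In particular, $P_if_i\ge1/10$.

By (11) and (3), $\sum_iE_0G_i\ge\frac2\pi\sum_{i<j}c_{ij}\|B_i-B_j\|_0$. Hence (8) gives
$$1=\sum_iP_nf_i\ge1+\frac2\pi\sum_{i<j}c_{ij}\|B_i-B_j\|_0-\frac16\sum_ie_i-C\sum_ie_i^{3/2}.$$
Thus $\sum_{i<j}c_{ij}\|B_i-B_j\|_0\le\frac16\sum_i\rho(e_i)$, and Lemma 3(i) proves Proposition 7(a). ∎

## 6. One response: proof of Proposition 7(b) and (c)

For $m=1$ there is no circle of residual directions, so we need different tests.

Let $(W,\xi)$ be standard Gaussian in $\mathbb R^q\times\mathbb R$. Call nonnegative functions $g_1,\dots,g_k$ with sum one a *neutral test* if
$$Eg_i=1/k,\qquad E[g_iWW^T]=I/k,\qquad E[g_i\xi^2]=1/k.$$
Its *value* at $z_1,\dots,z_k\in\mathbb R^q$ is
$$J=\frac\pi2\sum_iE[g_i\,\xi\,\langle z_i,W\rangle].$$
We construct two such tests. Their values depend only on the distances between the $z_i$, and scale linearly with these distances.

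### A four-point test

Put
$$v=\frac{z_1+z_2-z_3-z_4}4,\qquad h_+=\frac{z_1-z_2}2,\qquad h_-=\frac{z_3-z_4}2,$$
and assume $v\ne0$. Let $n_0=v/|v|$. Let $n_\pm$ be the unit vector along the component of $h_\pm$ orthogonal to $v$, or zero if that component vanishes. Write $W_j=\langle n_j,W\rangle$, and define
$$\chi=\operatorname{sgn}(3\xi^2-W_0^2),\qquad S=\operatorname{sgn}(\xi W_0),\qquad T_\pm=\chi\operatorname{sgn}(\xi W_\pm).$$
Identify the labels $1,2,3,4$ with $(s,t)=(+,+),(+,-),(-,+),(-,-)$, and set
$$g_{s,t}=\tfrac14(1+sS)(1+tT_s).$$

In polar coordinates for $(|W_0|,|\xi|)$, $\chi$ changes sign at angle $\pi/6$. Hence
$$E[\chi|W_0|]=0,\qquad E[\chi|\xi|]=\kappa E|\xi|,\qquad\text{where }\kappa=\sqrt3-1.$$
Consider monomials of degree at most two in orthonormal coordinates containing $\xi,W_0,W_s$. By parity, $S$ can correlate only with $\xi W_0$, $T_s$ only with $\xi W_s$, and $ST_s$ only with $W_0W_s$. The last correlation vanishes because $E[\chi|W_0|]=0$.

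The test is therefore neutral, and $E[g_{s,t}\xi W]=\frac1{2\pi}(sn_0+t\kappa n_s)$. With $N=|v|^2$, $H_\pm=|h_\pm|^2$ and $\gamma_\pm=|\langle h_\pm,v\rangle|$, its value is
$$J_4=\sqrt N+\frac\kappa2\big(\sqrt{K_+}+\sqrt{K_-}\big),\qquad K_\pm=H_\pm-\gamma_\pm^2/N.\tag{12}$$
This is a concave function of $(N,H_\pm,\gamma_\pm)$ on the convex set $\{N>0,\ K_\pm\ge0\}$. It is nonincreasing in $\gamma_\pm\ge0$.

### A three-point test

Take unit vectors $n_1,n_2,n_3$ at mutual angles $2\pi/3$, parallel to the plane of a nondegenerate triangle $z_1z_2z_3$. Let $\zeta=\Phi^{-1}(2/3)<0.44$. Select the label with the largest, middle or smallest $\langle n_i,W\rangle$ according as $\xi>\zeta$, $|\xi|\le\zeta$ or $\xi<-\zeta$.

The label is uniform given $W$, and also uniform given $\xi$, so the test is neutral. Integration over a sector gives
$$E[g_i\xi W]=\frac{\sqrt3}{2\pi}\exp(-\zeta^2/2)\,n_i.$$

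Choose the frame to maximize $L=\sum\langle z_i,n_i\rangle$. In complex notation, $L$ is the larger of the two values $|z_1+\omega z_2+\omega^2z_3|$, with $\omega$ a primitive cube root of unity. If the squared sides are $\Delta,a,b$, expanding the square and using Heron's formula gives
$$L^2=\frac{\Delta+a+b}2+\frac{\sqrt3}2\sqrt{4ab-(a+b-\Delta)^2}.\tag{13}$$
The value of the test is $J_3=\frac{\sqrt3}4\exp(-\zeta^2/2)L>0.39L$.

### The geometric inequality

**Lemma 9.** *Every balanced set contains a triple with $J_3\ge1$ or a quadruple with $J_4\ge1$.*

*Proof.* Let $\Delta,a,b$ be as in (7).

**Case 1: $\Delta\ge3$ and $b\ge5/4$.** The radicand in (13) is at least $4ab-(a+b-3)^2$. This expression increases in each variable on $[5/4,4]^2$. On the part of this square where $a+b=4$, it is at least $51/4$. Hence
$$L^2\ge\frac72+\frac{\sqrt{153}}4>6.59,\qquad J_3^2>0.39^2\cdot6.59>1.$$

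**Case 2: $\Delta\ge3$ and $b\le5/4$.** Use the quadruple $(u_2,u_3,u_1,u_1)$, for which
$$N=\frac{2\Delta+2a-b}{16},\qquad H_+=\frac b4,\qquad\gamma_+=\frac{\Delta-a}8,\qquad H_-=\gamma_-=0.$$
These quantities are affine in $(\Delta,a,b)$, which lies in the polytope
$$3\le\Delta\le4,\qquad a\le\Delta,\qquad b\le5/4,\qquad a+b\ge4.$$
By concavity of (12), it suffices to check its six vertices. Decimals are rounded down.

| $(\Delta,a,b)$ | $N$ | $K_+$ | $J_4$ |
|---|---|---|---|
| $(3,3,1)$ | $11/16$ | $1/4$ | $1.012$ |
| $(3,3,5/4)$ | $43/64$ | $5/16$ | $1.024$ |
| $(3,11/4,5/4)$ | $41/64$ | $51/164$ | $1.004$ |
| $(4,4,0)$ | $1$ | $0$ | exactly $1$ |
| $(4,4,5/4)$ | $59/64$ | $5/16$ | $1.164$ |
| $(4,11/4,5/4)$ | $49/64$ | $55/196$ | $1.068$ |

**Case 3: $\Delta\le3$.** Choose a new quadruple $u_1,\dots,u_4$ from the set to minimize the length of $U=u_1+\dots+u_4$. Number it so that $|u_1+u_2-u_3-u_4|$ is largest among the three pairings. Define
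$$\tau_i=\frac{1-\langle u_i,U\rangle}4,\qquad\mu_+=\frac{\tau_1+\tau_2}2,\qquad\mu_-=\frac{\tau_3+\tau_4}2,\qquad\mu=\mu_++\mu_-.$$
Define $\nu$ so that $3-2\nu$ is the average of $|u_i-u_j|^2$ over $i\in\{1,2\}$ and $j\in\{3,4\}$. Then $\nu\ge0$, because $\Delta\le3$. Expanding inner products gives
$$N=\tfrac34-\nu-\tfrac\mu2,\qquad H_\pm=\nu+2\mu_\pm,\qquad|U|^2=4-8\mu,$$
$$\gamma_+=\tfrac14|\langle h_+,U\rangle|=\tfrac12|\tau_1-\tau_2|,\qquad\gamma_-=\tfrac14|\langle h_-,U\rangle|=\tfrac12|\tau_3-\tau_4|.$$

We now derive linear constraints.

1. We can replace $u_i$ by a vector having nonpositive inner product with $U-u_i$. Minimality forces $\langle u_i,U-u_i\rangle\le0$, that is, $\tau_i\ge0$. Hence $0\le\gamma_\pm\le\mu_\pm$.
2. Replacing one member of a pair by the other adds $2h_\pm$ or $-2h_\pm$ to $U$. Minimality gives $|\langle h_\pm,U\rangle|\le H_\pm$, so $\gamma_\pm\le H_\pm/4$.
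3. Since $4H_\pm\le\Delta\le3$, we have $\nu+2\mu_\pm\le3/4$.
4. The other two pairings have $v=(h_+\pm h_-)/2$. Hence $N\ge(H_++H_-)/4$, which says $6\nu+4\mu\le3$.
5. The sum of a diametral pair has squared length $4-\Delta$. Twice adding a vector with nonpositive inner product with the current sum shows that $|U|^2\le6-\Delta\le3+2\nu$. Hence $2\nu+8\mu\ge1$.

By items 1 and 2, we obtain a lower bound on $J_4$ by replacing $\gamma_\pm$ with the affine upper bound $\mu_\pm/2+H_\pm/8$.

Items 3–5, together with $\nu,\mu_\pm\ge0$, define a polytope. Equality in both constraints of item 3 forces $\nu=0$, by item 4. Equality in items 4 and 5 forces $\mu=0$. So every vertex lies in a coordinate plane. Up to interchanging $+$ and $-$, the vertices and the resulting lower bounds are as follows.

| $(\nu,\mu_+,\mu_-)$ | $N$ | $K_+$ | $K_-$ | $J_4$ |
|---|---|---|---|---|
| $(1/2,0,0)$ | $1/4$ | $31/64$ | $31/64$ | $1.009$ |
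| $(0,1/8,0)$ | $11/16$ | $167/704$ | $0$ | $1.007$ |
| $(0,3/8,0)$ | $9/16$ | $39/64$ | $0$ | $1.035$ |
| $(0,3/8,3/8)$ | $3/8$ | $69/128$ | $69/128$ | $1.149$ |
| $(3/8,3/16,0)$ | $9/32$ | $5/8$ | $47/128$ | $1.041$ |

All vertices lie in the domain of (12), so concavity gives $J_4\ge1$ throughout. ∎

### Completion of the proof

Let $\theta_1,\dots,\theta_k$ be admissible, with $k\in\{3,4\}$. Let $J$ be the value of the corresponding test at $B_1,\dots,B_k$, computed in the norm $\|\cdot\|_0$. We show that
$$J\le\frac1k\sum_i\rho(e_i).\tag{14}$$

Choose a $\|\cdot\|_0$-orthonormal basis $D_1,\dots,D_q$ of the span of the $B_i-B_0$, so that $q\le4$. Let $z_i$ be the coordinate vector of $B_i-B_0$. By Lemma 5, $|z_i|=O(e_i)$. Put
$$W=(D_l^TX/\sigma_0)_{l\le q},\qquad\xi=(Y-B_0^TX)/\sigma_0.$$
The functions $g_i(W,\xi)$ belong to $\mathcal F$.

Under $P_0$, the vector $(W,\xi)$ is standard Gaussian. Under $P_i$, it is centred Gaussian with some covariance $\Gamma_i$. Applying (9) to the slabs $\{|\langle t,(W,\xi)\rangle|\le1\}$ with $|t|=1$ gives $\|\Gamma_i-I\|_{\rm op}=O(e_i)$.

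Under $P_i$, $\xi$ is $\langle z_i,W\rangle$ plus independent centred noise. So the off-diagonal block of $\Gamma_i$ is
$$E_i[\xi W]=E_i[WW^T]\,z_i=z_i+O(e_i^2).$$

In dimension at most five, the density of $N(0,\Gamma_i)$ equals
$$\phi_{q+1}(u)\Big(1+\tfrac12u^T(\Gamma_i-I)u-\tfrac12\operatorname{tr}(\Gamma_i-I)\Big)$$
up to an $L^1$ error $O(e_i^2)$. By neutrality, the two diagonal blocks of $\Gamma_i-I$ contribute nothing to the integral of $g_i$. Therefore
$$P_ig_i=\frac1k+E_0[g_i\,\xi\,\langle z_i,W\rangle]+O(e_i^2).$$
This is at least $1/10$. Summing (8) over $i$ gives
$$1\ge1+\frac2\pi J-\frac1k\sum_ie_i-C\sum_ie_i^2,$$
which proves (14).

If Proposition 7(b) failed, (6) would give centres $B_j=o+Ru_j$ with $e_j\le\bar e$, $R>\rho(\bar e)$ and $\{u_j\}$ balanced. By Lemma 9, some tuple of these centres has $J\ge R$. This contradicts (14).

For Proposition 7(c), apply (14) to $(\theta_1,\theta_1,\theta_2,\theta_2)$ with $B_1\ne B_2$. Here $J_4=\|B_1-B_2\|_0/2$, so $\|B_1-B_2\|_0\le\rho(e_1)+\rho(e_2)$, and Lemma 3(ii) applies.

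This completes the proofs of Proposition 7 and Theorem 1. ∎
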